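# A short proof of the maximal characterization of Hardy spaces associated with self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Yan proved that the radial, nontangential and atomic Hardy spaces of a nonnegative self-adjoint operator with Gaussian heat kernel bounds coincide on a doubling space. We give a short proof of the full theorem. The main tool is a reproducing formula whose integrand and primitive both depend only locally on the heat extension $e^{-t^2L}f$. It lets us build bounded atoms directly from the level sets of the nontangential heat maximal function. We need no comparison of maximal functions of different multipliers, no change of aperture, no almost orthogonality and no square function estimate.

## 1. Introduction

### The theorem

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that $\mu(X)=\infty$. Assume that the volumes $V(x,r)=\mu(B(x,r))$ of open balls are positive and finite, and that

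$$V(x,sr)\le Cs^nV(x,r)\qquad(s\ge1).\tag{1}$$

Let $L$ be a nonnegative self-adjoint operator on $L^2(X)$ such that $e^{-tL}$ has a measurable kernel with

$$|p_t(x,y)|\le \frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{ct}\Big).\tag{GE}$$

For $f\in L^2(X)$ put

$$u_t=e^{-t^2L}f,\qquad f^+(x)=\sup_{t>0}|u_t(x)|,\qquad f^*(x)=\sup_{d(x,y)<t}|u_t(y)|.$$

Point values are computed from the kernel. We take a version of the kernel for which the semigroup law holds at every point; one always exists (Appendix A).

A *$(p,q,M)$-atom* is a function $a=L^Mb$, with $b\in\mathcal D(L^M)$, such that for some ball $B$ of radius $r$,

$$\operatorname{supp}L^kb\subset B,\qquad \|L^kb\|_q\le r^{2(M-k)}\mu(B)^{1/q-1/p}\qquad(0\le k\le M).$$

Let $\|f\|_{\rm at}\in[0,\infty]$ be the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all expansions $f=\sum\lambda_ja_j$ into such atoms that converge in $L^2$.

**Theorem** (Song–Yan [SY2, Theorem 1.3]). *Let $0<p\le1\le q\le\infty$ with $q>p$, and let $M>\frac n2(\frac1p-1)$ be an integer. For every $f\in L^2(X)$,*

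$$\text{(i) }\ \|f^*\|_p\lesssim\|f^+\|_p,\qquad \text{(ii) }\ \|f\|_{\rm at}\lesssim\|f^*\|_p,\qquad \text{(iii) }\ \|f^+\|_p\lesssim\|f\|_{\rm at}.$$

*Hence the corresponding completions $H^p_{L,\rm rad}(X)$, $H^p_{L,\max}(X)$ and $H^p_{L,{\rm at},q,M}(X)$ coincide, with equivalent quasi-norms.*

The content of the theorem is (i) and (ii). Part (iii) is older [HLMMY, DL] and is quoted in [SY2].

### Earlier proofs

Dekel, Kerkyacharian, Kyriazis and Petrushev [DKKP] proved the equivalence under additional hypotheses, including Hölder continuity of the heat kernel. Song and Yan adapted a construction of Calderón [C] to prove (ii) on $\mathbb R^n$ [SY1], and then proved the theorem above [SY2]. Bui, Duong and Ly [BDL] gave another decomposition, which also covers $\mu(X)<\infty$. Extensions to other function spaces appear in [YY, LYYY, LZ].

The simplest proofs I know at this generality are those of [SY2] and [BDL]. Both decompose $f$ along the level sets of an auxiliary maximal function, built from two other spectral multipliers and a wider cone. Both must therefore first compare that function with $f^*$. Both then bound the atoms by a case analysis.

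### What is new

The theorem is known, and the contribution here is its proof. There are three changes.

1. **A reproducing formula that involves only $u$** (Lemma 2). We arrange that $\Psi_tu_t=-t\partial_t(\Phi_tu_t)$, where both $\Psi_t$ and $\Phi_t$ propagate a distance less than $t/3$. Every term in the construction is then controlled pointwise by $f^*$ itself.
2. **Convexity replaces the case analysis** (Lemma 3). Any order-convex part of a tent on which $u$ is bounded gives a bounded atom.
3. **Part (i) follows from the semigroup law**, without functional calculus.

| Ingredient of [SY2] | Replacement here |
|---|---|
| Kernel decay and almost orthogonality for Schwartz multipliers (Lemma 2.1) | an on-diagonal bound |
| Change of aperture (Lemma 2.2) | not needed |
| Comparison of maximal functions (Proposition 2.3) | not needed |
| Calderón formula in the radial estimate (Theorem 3.1) | the semigroup law |
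| Case analysis for cones and tents (Lemma 4.2) | one triangle inequality |
| Square function estimate for $L^2$ convergence | the maximal theorem |

Several ideas are borrowed. Cutting a reproducing formula along tents and telescoping is due to Calderón [C]. Building atoms by finite propagation speed comes from [HLMMY]. Section 2 uses Peetre's maximal function and the absorption argument of Strömberg and Torchinsky [ST], as does [SY2]. Our convex regions are analogues of coherent stopping-time regions [DS].

Sections 2–5 prove (i) and (ii). The appendices prove background that [SY2] quotes or leaves implicit. With them, the only substantial results we assume are the spectral theorem and the Hardy–Littlewood maximal theorem.

### Standard facts

By (1), $X$ is separable and

$$V(y,t)\lesssim(1+d(x,y)/t)^nV(x,t).\tag{2}$$

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. Summing over annuli gives

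$$\frac1{V(x,t)}\int_X(1+d(x,z)/t)^{-n-1}|g(z)|\,d\mu(z)\lesssim\mathcal Mg(x).\tag{3}$$

By (GE) and Cauchy–Schwarz,

$$|e^{-t^2L}g(x)|\lesssim V(x,t)^{-1/2}\|g\|_2.\tag{4}$$

Since $\mu(X)=\infty$, letting $t\to\infty$ in (4) shows that $\ker L=\{0\}$.

Finally, (GE) implies finite propagation speed ([CS], or Appendix B). There is $\kappa>0$ such that, if $g,h\in L^2$ vanish outside sets $E,F$ respectively, then

$$\langle\cos(s\sqrt L)g,h\rangle=0\qquad\text{whenever }\kappa|s|<d(E,F).\tag{5}$$

## 2. Proof of (i)

Let $\theta=p/2$ and $N=(2n+1)/\theta$. Fix $x$ and put

$$w_t(y)=1+\frac{d(x,y)}t,\qquad U(x)=\sup_{y,t}\,w_t(y)^{-N}|u_t(y)|.$$

For $t^2/2\le s\le t^2$, (GE), (1) and (2) give

$$|p_s(y,z)|\lesssim V(z,t)^{-1}(1+d(y,z)/t)^{-N}.$$

Also $w_t(z)\le w_t(y)(1+d(y,z)/t)$ and $V(x,t)\lesssim w_t(z)^nV(z,t)$. Therefore

$$w_t(y)^{-N}|e^{-sL}g(y)|\lesssim\frac1{V(x,t)}\int_Xw_t^{\,n-N}|g|\,d\mu.\tag{6}$$

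Taking $s=t^2$ and $g=f$, and using (3), we get

$$f^*\le2^NU\lesssim\mathcal Mf.\tag{7}$$

In particular $U(x)<\infty$ for almost every $x$. For such $x$, apply (6) with $s=3t^2/4$ and $g=u_{t/2}$. Then $e^{-sL}g=u_t$, and

$$|g|\le(f^+)^\theta\big(2^Nw_t^NU(x)\big)^{1-\theta}.$$

Since $n-N\theta=-n-1$, (3) gives

$$U(x)\lesssim U(x)^{1-\theta}\,\mathcal M\big((f^+)^\theta\big)(x).$$

Hence $(f^*)^{p/2}\lesssim\mathcal M((f^+)^{p/2})$ almost everywhere. The $L^2$ boundedness of $\mathcal M$ proves (i). ∎

## 3. The reproducing formula

Let $\mathcal A$ be the real vector space of functions

$$\varphi(\xi)=\int_{\mathbb R}\omega(s)\cos(s\xi)\,ds,\qquad \omega\in C_c^\infty\big(-\tfrac1{9\kappa},\tfrac1{9\kappa}\big)\text{ real and even}.$$

These are real, even Schwartz functions. If $\varphi\in\mathcal A$, then $\xi^2\varphi$ and $\xi\varphi'$ belong to $\mathcal A$: replace $\omega$ by $-\omega''$ or by $-(s\omega)'$. If also $\varphi(0)=0$, then $\xi^{-2}\varphi\in\mathcal A$. Indeed, $\int\omega=\int s\,\omega=0$, so $\omega$ has an even second primitive with compact support in the same interval.

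We write $\varphi_t=\varphi(t\sqrt L)$. The first lemma is standard and says that these operators are local.

**Lemma 1.** *For $\varphi\in\mathcal A$, $g\in L^2$ and $t>0$,*

$$|\varphi_tg(x)|\le C_\varphi\Big(\frac1{V(x,t)}\int_{B(x,t/3)}|g|^2\,d\mu\Big)^{1/2}\qquad\text{for a.e. }x.$$

*Proof.* Fix an integer $m>n/4$ and let $h=(1+t^2L)^m\varphi_tg$. By the spectral theorem, $\|h\|_2\lesssim\|g\|_2$ and

$$\varphi_tg=\frac1{(m-1)!}\int_0^\infty s^{m-1}e^{-s}e^{-st^2L}h\,ds.$$

By (4) and (1), $|e^{-st^2L}h(x)|\lesssim(1+s^{-n/4})V(x,t)^{-1/2}\|h\|_2$. Thus

$$|\varphi_tg(x)|\lesssim V(x,t)^{-1/2}\|g\|_2\qquad\text{for a.e. }x.$$

Now cover $X$ by countably many balls $B$ of radius $t/9$. By (5), $\varphi_tg=\varphi_t(1_{2B}g)$ almost everywhere on $B$. Apply the last estimate to $1_{2B}g$, and note that $2B\subset B(x,t/3)$ for $x\in B$. ∎

**Lemma 2.** *There are $\Phi,\Theta\in\mathcal A$ such that, with $\Psi=\xi^{2M}\Theta$, for every $f\in L^2$,*

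$$\int_\alpha^\beta\Psi_tu_t\,\frac{dt}t=\Phi_\alpha u_\alpha-\Phi_\beta u_\beta\qquad(0<\alpha<\beta<\infty).\tag{8}$$

*Both sides tend to $f$ in $L^2$ as $\alpha\to0$ and $\beta\to\infty$.*

*Proof.* Take $\varphi\in\mathcal A$ with $\varphi(0)=1$. Let $P$ be the Taylor polynomial of order $2M$ of $e^{\xi^2}/\varphi(\xi)$ at $0$. It is even, so

$$\Phi=P\varphi\qquad\text{and}\qquad\Psi=2\xi^2\Phi-\xi\Phi'$$

belong to $\mathcal A$. Near $0$ we have $\Phi e^{-\xi^2}=1+O(\xi^{2M})$. Moreover,

$$\Psi(\xi)e^{-\xi^2}=-\xi\frac d{d\xi}\big(\Phi(\xi)e^{-\xi^2}\big).$$

Hence $\Psi=O(\xi^{2M})$, and $\Theta=\xi^{-2M}\Psi$ belongs to $\mathcal A$. The same identity and the spectral theorem give (8). The limit follows from $\Phi(0)=1$ and $\ker L=\{0\}$. ∎

## 4. Convex regions give atoms

Partially order $X\times(0,\infty)$ by

$$(y,t)\preceq(z,r)\iff d(y,z)\le r-t.$$

We then say that $(y,t)$ *precedes* $(z,r)$. This implies $B(y,t)\subset B(z,r)$. Call a set $T$ *convex* if $P\preceq Q\preceq R$ and $P,R\in T$ imply $Q\in T$.

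**Lemma 3.** *Let $T$ be a convex Borel set all of whose points precede $(z,r)$. Suppose that $|u_t(y)|\le\lambda$ for $(y,t)\in T$. Put $v_t(y)=1_T(y,t)u_t(y)$ and*

$$b=\int_0^rt^{2M}\Theta_tv_t\,\frac{dt}t.$$

*Then $b\in\mathcal D(L^M)$ and, almost everywhere,*

$$|L^kb|\lesssim\lambda\,r^{2(M-k)}\,1_{B(z,r)}\qquad(0\le k\le M).\tag{9}$$

*Proof.* Let $b_\varepsilon$ be the same integral over $(\varepsilon,r)$. It belongs to $\mathcal D(L^M)$, and

$$L^kb_\varepsilon=\int_\varepsilon^rt^{2(M-k)}(\xi^{2k}\Theta)_tv_t\,\frac{dt}t.$$

It suffices to prove (9) for $b_\varepsilon$, uniformly in $\varepsilon$. Indeed, $b_\varepsilon\to b$ in $L^2$ because $\|v_t\|_2\le\|f\|_2$, and (9) makes $L^kb_\varepsilon$ bounded in $L^2$. The graph of $L^k$ is weakly closed, and (9) is preserved under weak limits.

If $x\notin B(z,r)$, then $v_t=0$ on $B(x,t/3)$ for every $t$. So Lemma 1 shows that $L^kb_\varepsilon$ vanishes almost everywhere outside $B(z,r)$. For $k<M$, Lemma 1 also gives

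$$|L^kb_\varepsilon|\lesssim\lambda\int_0^rt^{2(M-k)}\frac{dt}t\lesssim\lambda r^{2(M-k)}.$$

It remains to bound $L^Mb_\varepsilon(x)=\int_\varepsilon^r\Psi_tv_t(x)\,dt/t$. We take jointly measurable representatives and discard a null set of $x$. By Fubini's theorem, we may then use Lemma 1 at $x$ for almost every $t$ and for all rational $t$, and use (8) at $x$ for rational endpoints.

Put $S_t=B(x,t/3)\times\{t\}$. The only geometric fact we need is this:

> If $t'\ge2t$, then every point of $S_t$ precedes every point of $S_{t'}$, because $(t+t')/3\le t'-t$.

Let $\alpha$ and $\beta$ be the infimum and supremum of those $t\in(\varepsilon,r)$ for which $S_t$ meets $T$. If there are no such $t$, the integral is zero. By convexity, $S_t\subset T$ whenever $2\alpha<t<\beta/2$. Lemma 1, applied to $v_t$ and to $u_t-v_t$, shows that on $(\varepsilon,r)$ the integrand $\Psi_tv_t(x)$

- is $O(\lambda)$;
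- vanishes for $t\notin[\alpha,\beta]$;
- equals $\Psi_tu_t(x)$ for $2\alpha<t<\beta/2$.

If $\beta\le9\alpha$, the integral is therefore $O(\lambda)$. Otherwise choose rationals $\alpha'\in(2\alpha,3\alpha)$ and $\beta'\in(\beta/3,\beta/2)$. The intervals $(\alpha,\alpha')$ and $(\beta',\beta)$ each have $dt/t$-measure at most $\log3$. So (8) gives

$$L^Mb_\varepsilon(x)=\Phi_{\alpha'}u_{\alpha'}(x)-\Phi_{\beta'}u_{\beta'}(x)+O(\lambda).$$

The first two terms are $O(\lambda)$ by Lemma 1, since $S_{\alpha'}$ and $S_{\beta'}$ lie in $T$. ∎

## 5. Proof of (ii)

Every $(p,\infty,M)$-atom is a $(p,q,M)$-atom, so we may take $q=\infty$. Let $f\in L^2$ with $f^*\in L^p$.

**The regions.** For $i\in\mathbb Z$ let $\Omega_i=\{f^*>2^i\}$. This set is open and has finite measure, so it is not all of $X$. Put $\delta_i(y)=d(y,X\setminus\Omega_i)$ and

$$\widehat\Omega_i=\{(y,t):B(y,t)\subset\Omega_i\}=\{(y,t):t\le\delta_i(y)\}.$$

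Among the balls $B(y,\delta_i(y)/2)$ with $y\in\Omega_i$, choose a maximal disjoint family. It is at most countable; call its centres $x_{ij}$, $j=1,2,\dots$. Put $r_{ij}=5\delta_i(x_{ij})$ and $B_{ij}=B(x_{ij},r_{ij})$. For fixed $i$, the balls $\frac1{10}B_{ij}$ are disjoint subsets of $\Omega_i$.

Given $y\in\Omega_i$, maximality provides $x=x_{ij}$ with

$$2d(x,y)<\delta_i(x)+\delta_i(y)\le2\delta_i(x)+d(x,y).$$

Thus $d(x,y)<2\delta_i(x)$ and $\delta_i(y)<3\delta_i(x)$. It follows that every point of $\widehat\Omega_i$ lies in one of the sets

$$D_{ij}=\{(y,t):(y,t)\preceq(x_{ij},r_{ij})\}.$$

Define the pairwise disjoint Borel sets

$$T_{ij}=\big(\widehat\Omega_i\cap D_{ij}\big)\setminus\Big(\widehat\Omega_{i+1}\cup\bigcup_{l<j}D_{il}\Big).$$

They have three properties.

- Each $T_{ij}$ is convex, being the difference of two downward closed sets.
- On $T_{ij}$ we have $|u_t(y)|\le2^{i+1}$, since $B(y,t)$ contains a point where $f^*\le2^{i+1}$.
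- The $T_{ij}$ cover $\{(y,t):u_t(y)\ne0\}$. Indeed, $(y,t)\in\widehat\Omega_i$ when $2^i<|u_t(y)|$, while $(y,t)\notin\widehat\Omega_i$ for large $i$ because $\mu(\Omega_i)\to0$.

**The atoms.** Let $b_{ij}$ be the function that Lemma 3 associates with $T_{ij}$, and let $a_{ij}=L^Mb_{ij}$. Put $\lambda_{ij}=C2^i\mu(B_{ij})^{1/p}$, with $C$ a large fixed constant. By (9) and (1), $a_{ij}/\lambda_{ij}$ is a $(p,\infty,M)$-atom for the ball $2B_{ij}$. Furthermore,

$$\sum_{i,j}\lambda_{ij}^p\lesssim\sum_{i,j}2^{ip}\mu(\tfrac1{10}B_{ij})\le\sum_i2^{ip}\mu(\Omega_i)\lesssim\|f^*\|_p^p.$$

**Convergence.** Let $h\in L^2$. Using (9), the bound $\sum_i2^i1_{\Omega_i}\le2f^*$, and (7), we get

$$\sum_{i,j}\int|a_{ij}h|\,d\mu\lesssim\sum_{i,j}2^i\int_{\frac1{10}B_{ij}}\mathcal Mh\,d\mu\le2\int f^*\,\mathcal Mh\,d\mu\lesssim\|f\|_2\|h\|_2.$$

So $\sum|a_{ij}|\in L^2$, and $\sum a_{ij}$ converges in $L^2$ in any order.

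To identify the sum, let $h$ have spectral support in a compact subset of $(0,\infty)$. Then $\|\Psi_th\|_2\le C_h\min(t,1/t)$, so $u_t\overline{\Psi_th}$ is integrable with respect to $d\mu\,dt/t$. Since $\langle a_{ij},h\rangle=\langle b_{ij},L^Mh\rangle$, Lemma 2 gives

$$\sum_{i,j}\langle a_{ij},h\rangle=\sum_{i,j}\iint_{T_{ij}}u_t\,\overline{\Psi_th}\;\frac{d\mu\,dt}t=\int_0^\infty\langle\Psi_tu_t,h\rangle\frac{dt}t=\langle f,h\rangle.$$

Such $h$ are dense because $\ker L=\{0\}$. Hence $f=\sum a_{ij}$, which proves (ii). ∎

**Remark.** We did not use the assumption $\mu(\{x\})=0$ made in [SY2].

The argument also handles bounded $X$, the case treated in [BDL]. Take $R>\operatorname{diam}X$ and $f\ne0$. Then $f^*\ge\sup|u_R|>0$ everywhere, so there is a largest $i_0$ with $\Omega_{i_0}=X$. Use the regions $T_{ij}$ with $i>i_0$, together with the convex region $(X\times(0,R])\setminus\widehat\Omega_{i_0+1}$. The points of this last region precede $(z,2R)$ for any $z\in X$.

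Testing against $h\in\mathcal D(L^M)$ shows that the resulting series sums to $f-\Phi_Ru_R$. By Lemma 1, the remainder satisfies

$$\|\Phi_Ru_R\|_\infty\lesssim\inf f^*\le\mu(X)^{-1/p}\|f^*\|_p.$$

It is the one term without cancellation that this case requires.

## Appendix A. The version of the kernel

By (4) and the separability of $L^2$, there is a null set $Z$ such that

$$e^{-(s+t)L}g(x)=e^{-sL}(e^{-tL}g)(x)$$

for all $x\notin Z$, all $g\in L^2$ and all rational $s,t>0$. For $x\in Z$ put $p_t(x,\cdot)=0$. For $x\notin Z$ and any $t>0$, let $p_t(x,\cdot)$ represent the functional $g\mapsto e^{-sL}(e^{-(t-s)L}g)(x)$, where $s\in(0,t)$ is rational. This functional does not depend on $s$.

The semigroup law now holds at every point and for all times. The map $t\mapsto p_t(x,\cdot)$ is continuous in $L^2$. Hence (GE) persists for every $t$ and $x$ and almost every $y$, which is all we use. Also $u_t(x)$ is continuous in $t$, and so jointly measurable.

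If one prefers essential suprema in $y$, the resulting nontangential maximal function lies between $f^+$ and $f^*$ almost everywhere, so the theorem holds for it too.

## Appendix B. Proof of (5)

We use Phragmén's inversion device for the Laplace transform [P]. Let $D=d(E,F)>0$, let $A=D\sqrt{2/c}$, and put $W(s)=\langle\cos(s\sqrt L)g,h\rangle$. The function $W$ is even, bounded and continuous.

Splitting the Gaussian factor in (GE) in half and using (3) gives

$$|\langle e^{-tL}g,h\rangle|\lesssim e^{-D^2/(2ct)}\|g\|_2\|h\|_2.$$

Therefore, for $\nu\ge1$,

$$\int_0^\infty e^{-\nu s^2}W(s)\,ds=\sqrt{\frac\pi{4\nu}}\,\langle e^{-L/(4\nu)}g,h\rangle=O(e^{-\nu A^2}).$$

Let $0<\tau<A$. Expanding the outer exponential below in its power series gives

$$\Big|\int_0^\infty\Big(1-\exp\big(-e^{\nu(\tau^2-s^2)}\big)\Big)W(s)\,ds\Big|\le C_{g,h}\sum_{k\ge1}\frac{e^{-k\nu(A^2-\tau^2)}}{k!}.$$

As $\nu\to\infty$, the right side tends to $0$. The integral tends to $\int_0^\tau W$ by dominated convergence. Hence $W=0$ on $[0,A]$, which is (5) with $\kappa=\sqrt{c/2}$. ∎

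## Appendix C. Proof of (iii)

If $f=\sum\lambda_ja_j$ in $L^2$, then (4) gives $f^+\le\sum|\lambda_j|a_j^+$. So it suffices to show that $\|a^+\|_p\lesssim1$ for an atom $a=L^Mb$ associated with a ball $B=B(z,r)$.

By (7), the weak type $(q,q)$ bound for $\mathcal M$, and $q>p$,

$$\int_{2B}(a^+)^p\,d\mu\lesssim\mu(B)^{1-p/q}\|a\|_q^p\le1.$$

Choose $\varepsilon\in(0,1)$ so small that $\gamma=2M-\varepsilon(2M+n)$ exceeds $n(1/p-1)$. For $x\notin2B$ put $R=d(x,z)$, $\rho=R/r$ and $\tau=R\rho^{-\varepsilon}$.

If $t\le\tau$, then (GE), (1) and (2) give

$$|e^{-t^2L}a(x)|\lesssim\frac{(t/R)^{2M/\varepsilon}}{V(z,R)}\|a\|_1\le\frac{\rho^{-2M}}{V(z,R)}\mu(B)^{1-1/p}.$$

If $t>\tau$, then $V(y,t/2)\gtrsim\rho^{-\varepsilon n}V(z,R)$ for all $y\in B\cup\{x\}$. Write

$$e^{-t^2L}a=e^{-t^2L/4}\,\big(L^Me^{-t^2L/2}\big)\,e^{-t^2L/4}b.$$

The middle factor has norm $O(t^{-2M})$ on $L^2$. Apply (4) to the left factor. To the right factor apply the dual form of (4),

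$$\|e^{-t^2L/4}b\|_2\lesssim\int V(y,t/2)^{-1/2}|b(y)|\,d\mu(y).$$

This gives

$$|e^{-t^2L}a(x)|\lesssim\frac{\tau^{-2M}\rho^{\varepsilon n}}{V(z,R)}\|b\|_1\le\frac{\rho^{-\gamma}}{V(z,R)}\mu(B)^{1-1/p}.$$

Since $\gamma<2M$, the last bound holds for all $t$. For $k\ge1$ we conclude that

$$\int_{2^{k+1}B\setminus2^kB}(a^+)^p\,d\mu\lesssim2^{-k\gamma p}\Big(\frac{\mu(2^kB)}{\mu(B)}\Big)^{1-p}\lesssim2^{-k(\gamma p-n(1-p))}.$$

The sum over $k$ converges. ∎
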